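# A short proof that the energy function is the affine degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schilling and Tingley proved that, in nonexceptional affine type, a tensor product of perfect Kirillov–Reshetikhin (KR) crystals of level $\ell$ is a Demazure crystal on which the energy function equals the affine degree up to a shift. We give a short proof of both assertions. It uses only the properties of KR crystals needed to state the theorem: perfectness and the classical decomposition. It uses no tableaux, virtual crystals or automorphisms of KR crystals. We also reprove the description of the energy by shortest paths.

## 1. The theorem

### 1.1. Notation

Let $\mathfrak g$ be of nonexceptional affine type, with Kac's labelling $I=\{0,\dots,n\}$. "Classical" refers to $I\setminus\{0\}$, with Weyl group $W_0$, longest element $w_0$ and fundamental weights $\omega_r$. Weights are taken modulo $\delta$, and weights of level $0$ are identified with classical weights.

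Put $c_r=2$ for $r=n$ in type $B_n^{(1)}$ and for $r<n$ in type $C_n^{(1)}$, and $c_r=1$ otherwise. The extended affine Weyl group is generated by $W_0$ and the translations $t_\nu$ with $\nu\in\bigoplus\mathbb Zc_r\omega_r$, where $t_\nu$ adds $\ell\nu$ to a weight of level $\ell$. This group equals $W\rtimes\Sigma$, with $\Sigma$ a group of diagram automorphisms.

As in [ST], $e_i$ acts on the left factor of $a\otimes b$ if and only if $\varepsilon_i(a)>\varphi_i(b)$, and $f_i$ does so if and only if $\varepsilon_i(a)\ge\varphi_i(b)$.

In a highest weight crystal $B(\Lambda)$, the number of $i$-arrows on a directed path from $u_\Lambda$ to $x$ does not depend on the path. The number of $0$-arrows is $\deg x$, and the total number of arrows is the *depth* of $x$. Fix $\ell\ge1$ and write $u=u_{\ell\Lambda_0}$.

The KR crystal $K=B^{r,\ell c_r}$ is the crystal of a finite-dimensional $U_q'(\mathfrak g)$-module [OS]. We use two facts about it.

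**(P) Perfectness** [FOS2], in the form given by [KMN]. For each dominant $\Lambda$ of level $\ell$ there is a unique $b\in K$ with $\varepsilon(b)=\Lambda$. The crystal $K\otimes B(\Lambda)$ is isomorphic to $B(\varphi(b))$, with highest weight element $b\otimes u_\Lambda$.

**(C) Classical decomposition** (Chari, Nakajima, Hernandez; see [FOS1, §1]). In the following *irreducible cases*, $K\cong B(\ell\omega_r)$ classically:

- type $A_n^{(1)}$;
- $r=n$ in types $C_n^{(1)}$ and $D_{n+1}^{(2)}$;
- $r=n-1,n$ in type $D_n^{(1)}$.

In all other cases define a *tile* with $h$ rows and $m$ columns:

| type | $(h,m)$ |
|---|---|
| $B_n^{(1)},\ D_n^{(1)},\ A_{2n-1}^{(2)}$ | $(2,1)$ |
| $C_n^{(1)}$ | $(1,2)$ |
| $A_{2n}^{(2)},\ D_{n+1}^{(2)}$ | $(1,1)$ |

Then classically $K\cong\bigoplus B(\lambda)$, with one summand for each partition $\lambda$ obtained from the $r\times\ell m$ rectangle by removing tiles. (The tile for $D_{n+1}^{(2)}$ is misprinted in [ST, (4.1)]. The proofs there use the one above.)

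### 1.2. Energy

On a single KR crystal, $D=0$ in the irreducible cases. Otherwise let $\lambda(b)$ be the shape of the classical component of $b$, and let $D(b)$ be the maximal number of tiles that can be removed from $\lambda(b)$.

For two KR crystals, let $\sigma:K_2\otimes K_1\to K_1\otimes K_2$ be the unique isomorphism. The local energy $H$ on $K_2\otimes K_1$ is constant on classical components. The difference $H(e_0x)-H(x)$ is $-1$ if $e_0$ acts on the left factor of both $x$ and $\sigma x$. It is $+1$ if $e_0$ acts on the right factor of both, and $0$ otherwise.

On a product of $N$ factors, numbered from the right, let $\sigma_i$ and $H_i$ act on factors $i$ and $i+1$. Put
$$D=\sum_{j=1}^N\Big(D_j+\sum_{i<j}H_{j,i}\Big),\qquad H_{j,i}=H_i\,\sigma_{i+1}\cdots\sigma_{j-1},$$
where $D_j(b)$ is the energy of the rightmost factor of $\sigma_1\cdots\sigma_{j-1}b$.

### 1.3. Statements

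Let $B=B^{r_N,\ell c_{r_N}}\otimes\cdots\otimes B^{r_1,\ell c_{r_1}}$. Its ground state $u_B=b_N\otimes\cdots\otimes b_1$ is defined by $\varepsilon(b_1)=\ell\Lambda_0$ and $\varepsilon(b_{i+1})=\varphi(b_i)$. Put $\nu=\sum_jc_{r_j}w_0\omega_{r_j}$, and write $t_\nu=v\tau$ with $v\in W$ and $\tau\in\Sigma$.

**Theorem A** ([ST, Theorems 6.1 and 7.4]). *There is a unique isomorphism $\Psi:B(\ell\Lambda_{\tau(0)})\to B\otimes B(\ell\Lambda_0)$. It sends the highest weight element to $u_B\otimes u$, and:*

1. *$\Psi$ maps the Demazure crystal $B_v(\ell\Lambda_{\tau(0)})$ onto $B\otimes u$;*
2. *$\deg\Psi^{-1}(b\otimes u)=D(b)-D(u_B)$ for all $b\in B$.*

This is the main theorem. It has the following complement.

**Theorem B** ([ST, Theorem 7.5]). *The least number $E^{\rm int}(b)$ of $0$-arrows on a directed path from $u_B$ to $b$ in $B$ equals $D(b)-D(u_B)$.*

### 1.4. Earlier proofs, and what is new

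Fourier, Schilling and Shimozono [FSS] proved part 1 under assumptions on KR crystals. They used the classical decomposition of Demazure modules [FL1], automorphisms of KR crystals, and a type-by-type determination of certain $0$-arrows. Schilling and Tingley [ST] completed that proof, with separate arguments for $D_n^{(1)}$ and $A_{2n}^{(2)}$. They proved part 2 by analysing $e_0$ on nested $\pm$-diagrams and on three families of virtual crystals.

Later work [Na, LS] extends the theorem to mixed levels and quotes part 1. Two other routes to part 2 are available.

- One can define the one-factor energy through a local energy function, as in [HKOTT]. Its behaviour under $e_0$ is then formal (see [Na, Lemma 6.4] and [LS, §2]), but one must still prove that it counts tiles.
- Given part 1, one can read the tile count from the graded characters of KR modules for current algebras and their identification with Demazure modules [CM, FL2].

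For the crystals $B^{r,1}$ there is also a uniform theory based on path models [LNSSS].

The new ingredient here is the proof of Proposition 1. **Perfectness and multiplicity one force a single factor to be the Demazure crystal, and the same induction gives the tile count.** This replaces both of the type-by-type analyses above. No character of a Demazure module is quoted, and no automorphism or uniqueness theorem for KR crystals is needed.

Three ideas are borrowed. The subdiagram $\{0,\dots,r-1\}$ is used in [FL1, FSS]. The induction on $N$ in §4.1 follows [FSS, Theorem 4.7]. Lemma 3 turns the case analysis of [ST, Lemma 7.3] into a telescoping sum.

Facts (P) and (C) are inputs to [ST] as well. One axiom of perfectness, the connectedness of $K\otimes K$, is deduced in [FOS2] from [FSS]. It has an independent proof in [O, §3], so our use of (P) is not circular.

Theorem B also involves the $0$-arrows that are absent from the Demazure crystal. For that theorem only, we use the definition of $e_0$ from [FOS1].

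## 2. Standard facts

For a subset $Z$ of a crystal, put $\mathcal F_iZ=\{f_i^az: z\in Z,\ a\ge0\}\setminus\{0\}$. Call $Z$ *$e$-closed* if $e_iZ\subset Z\cup\{0\}$ for all $i$.

For a reduced word $w=s_{i_1}\cdots s_{i_a}$, the Demazure crystal is $B_w(\Lambda)=\mathcal F_{i_1}\cdots\mathcal F_{i_a}\{u_\Lambda\}$. By [K1] it depends only on $\mu=w\Lambda$, so we write it as $\mathcal B[\mu]$. Also by [K1]:

**(F1)** $\mathcal B[\mu]$ is $e$-closed, and $\mathcal F_i\mathcal B[\mu]=\mathcal B[s_i\mu]$ whenever $\langle\alpha_i^\vee,\mu\rangle\ge0$.

Applying (F1) repeatedly gives:

**(F2)** For $J\subsetneq I$, the union of the $J$-components that meet $\mathcal B[\mu]$ is $\mathcal B[\mu^-]$, where $\mu^-$ is the $J$-antidominant element of $W_J\mu$.

We also need a standard local inequality.

**(F3)** If $x\in B(\Lambda)$, $i\ne j$ and $e_jx\neq0$, then $\varepsilon_i(e_jx)\le\varepsilon_i(x)-\langle\alpha_i^\vee,\alpha_j\rangle$.

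Indeed, in the path model [Li], $\varepsilon_i$ is the maximum of $-\alpha_i^\vee$ along the path, and $e_j$ moves each point of the path by $t\alpha_j$ for some $t\in[0,1]$.

## 3. One factor

**Proposition 1.** *Let $K$ be a level-zero crystal that is classically isomorphic to $B^{r,\ell c_r}$. Suppose that $K\otimes B(\ell\Lambda_0)\cong B(\Lambda)$ for some dominant $\Lambda$. Then, under this isomorphism,*
$$K\otimes u=\mathcal B[\ell(\Lambda_0+c_rw_0\omega_r)]\qquad\text{and}\qquad\deg(b\otimes u)=D(b)\quad(b\in K).$$

Put $X=K\otimes u$. The tensor product rule gives two properties.

**(X1)** $X$ is $e$-closed, so it contains $u_\Lambda$. It is a union of classical components, and it is classically isomorphic to $K$.

**(X2)** If $x\in X$ and $e_0x\ne0$, then $f_0x\in X\cup\{0\}$. Indeed, $e_0(b\otimes u)\neq0$ means $\varepsilon_0(b)>\ell$, and then $f_0$ acts on $b$.

In the irreducible cases, $X$ is the classical component of $u_\Lambda$ by (X1). Thus $\deg=0$ on $X$, and the proposition follows from (F2). We treat all remaining cases together.

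### 3.1. Coordinates

Use the standard coordinates, in which $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $0<i<n$. Write $|\lambda|=\sum_i\lambda_i$ and $\xi_k=m(\epsilon_1+\dots+\epsilon_k)$. In every type,
$$c_r\omega_r=\xi_r,\qquad\alpha_0=-\xi_h,\qquad\langle\alpha_0^\vee,\Lambda_0+\lambda\rangle=1-\tfrac{2}{hm}(\lambda_1+\dots+\lambda_h).\tag{1}$$

Call $k$ *admissible* if $0\le k\le r$ and $k\equiv r\pmod h$. Let $p$ be the least admissible number, so $p<h$.

The shapes in (C) are the sums $\xi_{k_1}+\dots+\xi_{k_\ell}$ with all $k_j$ admissible. Let $\mathcal P_k$ be the set of those with at most $k$ rows. The energy of the shape $\lambda$ is $(|\lambda|-|\ell\xi_p|)/hm$.

Let $b\in K$ be the classical highest weight element of weight $\ell\xi_p$. If $e_0^{\ell+1}b$ were nonzero, its weight would have $h$-th coordinate $-(\ell+1)m$. By (C), every coordinate of every weight of $K$ is at least $-\ell m$. Hence $\varepsilon_0(b)\le\ell$, so $b\otimes u$ is the highest weight element, and
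$$\Lambda=\ell(\Lambda_0+\xi_p).$$

### 3.2. A chain of Demazure crystals

For admissible $k$ put $J_k=\{0,\dots,k-1\}\subsetneq I$. Let $C_k$ be the $J_k$-component of $u_\Lambda$. Let $Y_k$ be the union of the classical components that meet $C_k$.

Consider the weights $\Lambda_0+m\sum_{i\in S}\epsilon_i$, where $S\subset\{1,\dots,k\}$ has admissible size. The reflections $s_1,\dots,s_{k-1}$ permute the coordinates. By (1), $s_0$ adds $\{1,\dots,h\}$ to $S$ if it is disjoint from $S$, removes it if it is contained in $S$, and otherwise fixes $S$.

These weights therefore form the $W_{J_k}$-orbit of $\Lambda_0+\xi_p$, and the $J_k$-antidominant one is $\Lambda_0+\xi_k$. By (F2),
$$C_k=\mathcal B[\ell(\Lambda_0+\xi_k)],\qquad Y_k=\mathcal B[\ell(\Lambda_0+w_0\xi_k)].\tag{2}$$
In particular, both sets are $e$-closed.

**Lemma 2.** *Let $k$ be admissible.*

(a) *Every classical highest weight element $x$ of $Y_k$ lies in $C_k$. Its classical weight $\lambda$ has at most $k$ rows, and $\deg x=(|\lambda|-|\ell\xi_p|)/hm$.*

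(b) *Every shape in $\mathcal P_k$ occurs in $Y_k$.*

(c) *If $k<r$, $x\in C_{k+h}$ and $e_0x=0$, then $x\in Y_k$.*

*Proof.* (a) We have $x\in C_k$ because $C_k$ is $e$-closed. The arrows of $C_k$ change only the first $k$ coordinates of the weight. A $0$-arrow raises their sum by $hm$, and the other arrows preserve it.

(b) Let $\lambda=\xi_{k_1}+\dots+\xi_{k_\ell}\in\mathcal P_k$. Let $V_d$ be the irreducible module of highest weight $d(\Lambda_0+\xi_p)$ for the finite-dimensional Levi subalgebra of type $J_k$. By the description of the orbit, $V_1$ has an extremal vector of weight $\Lambda_0+\xi_{k_j}$ for each $j$. This vector is killed by the Chevalley generators $E_1,\dots,E_{k-1}$, because $\xi_{k_j}$ is dominant.

By the Borel–Weil theorem, $\bigoplus_dV_d$ is an integral domain under the Cartan product. The product of our $\ell$ vectors is thus a nonzero vector of weight $\ell\Lambda_0+\lambda$ in $V_\ell$, killed by $E_1,\dots,E_{k-1}$. So the crystal $C_k$ of $V_\ell$ has an element of this weight killed by $e_1,\dots,e_{k-1}$. It is also killed by $e_k,\dots,e_n$, since it is reached from $u_\Lambda$ without arrows of those colours.

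(c) Put $\mu=\ell(\Lambda_0+\xi_{k+h}-\xi_h)$. By (F1), (1) and (2), $C_{k+h}=\mathcal F_0\mathcal B[\mu]$. As $e_0x=0$, we get $x\in\mathcal B[\mu]$. The vector $\xi_{k+h}-\xi_h$ is a permutation of $\xi_k$, so $\mathcal B[\mu]\subset Y_k$ by (F2). ∎

### 3.3. Proof of Proposition 1

We show by induction that $Y_k\subset X$ for all admissible $k$. The set $Y_p$ is the classical component of $u_\Lambda$, so it lies in $X$. Suppose that $Y_k\subset X$ with $k<r$, and put $k'=k+h$.

*Step 1: $X$ meets $C_{k'}\setminus Y_k$.*

The shape $\ell\xi_r$ occurs in $X$, but not in $Y_k$ by Lemma 2(a). So we may choose $x\in X\setminus Y_k$ of minimal depth. Since $X\setminus Y_k$ is a union of classical components, $x$ is a classical highest weight element. Let $\lambda$ be its shape.

Each shape occurs only once in $X$, and all shapes in $\mathcal P_k$ already occur in $Y_k$ by Lemma 2(b). Hence $\lambda\notin\mathcal P_k$, which gives
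$$\lambda_i\ge m\qquad\text{for }k<i\le k'.\tag{3}$$

As $x\ne u_\Lambda$, the element $y=e_0x$ is nonzero, and $y\in Y_k$ by minimality. Let $z$ be the classical highest weight element above $y$, and let $\mu$ be its shape. By Lemma 2(a), $z\in C_k$ and $\mu$ has at most $k$ rows.

By (F3), $\varepsilon_i(y)\le\langle\alpha_i^\vee,\xi_h\rangle$ for all $i\ne0$. Thus $y\otimes u_{\xi_h}$ is a highest weight element of weight $\lambda$ in the classical crystal $B(\mu)\otimes B(\xi_h)$. Every highest weight of this tensor product is $\mu$ plus a weight of $B(\xi_h)$. Therefore
$$\sum_i|\lambda_i-\mu_i|\le hm.$$
By (3), the rows $k<i\le k'$ already contribute at least $hm$ to this sum. Hence $\lambda=\mu+\xi_{k'}-\xi_k$.

It follows that $\operatorname{wt}z-\operatorname{wt}y=\xi_h-(\xi_{k'}-\xi_k)$, which is a combination of $\alpha_1,\dots,\alpha_{k'-1}$. A directed classical path from $z$ to $y$ can use only these colours. So $y\in C_{k'}$, and then $x=f_0y\in C_{k'}$.

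*Step 2: $X$ contains $C_{k'}$.*

Now choose $x\in X\cap(C_{k'}\setminus Y_k)$ of maximal depth. Suppose that $f_ix\neq0$ for some $i\in J_{k'}$. Then $f_ix\in C_{k'}$, and $f_ix\notin Y_k$ because $Y_k$ is $e$-closed. Moreover $f_ix\in X$. For $i\ne0$ this is (X1). For $i=0$ it is (X2), since $e_0x\ne0$ by Lemma 2(c). This contradicts maximality.

So $x$ is the lowest weight element of $C_{k'}$. By (X1), $X$ contains $C_{k'}$, and hence $Y_{k'}$. This completes the induction.

Thus $Y_r\subset X$. Lemma 2(b) and multiplicity one give $X=Y_r$, which by (2) is the first assertion of the proposition. The second follows from Lemma 2(a), because $\deg$ and $D$ are constant on classical components. ∎

In particular, by (P) and (C),
$$D(e_0c)=D(c)-1\qquad\text{for all }c\in B^{r,\ell c_r}\text{ with }\varepsilon_0(c)>\ell,\tag{4}$$
because then $e_0(c\otimes u)=e_0c\otimes u$.

## 4. Proof of Theorem A

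Iterating (P) shows that $B\otimes B(\ell\Lambda_0)$ is a highest weight crystal with highest weight element $u_B\otimes u$. Such a crystal has no nontrivial automorphism. It remains to identify $B\otimes u$, which also determines the highest weight, and to compute the degree.

### 4.1. The Demazure crystal

Let $K=B^{r,\ell c_r}$, $\eta=c_rw_0\omega_r$ and $\pi\in\Sigma$. Obtain $K'$ from $K$ by renaming each colour $\pi(i)$ as $i$.

On level-zero weights, $\pi$ acts as an element of $W_0$. So $K'$ is the crystal of a module with the same character as $K$, and hence has the same classical decomposition. Also, $K'\otimes B(\ell\Lambda_0)$ is a highest weight crystal, by (P) for $\ell\Lambda_{\pi(0)}$. Applying Proposition 1 to $K'$ and restoring the colours gives
$$K\otimes u_{\ell\Lambda_{\pi(0)}}=\mathcal B[\pi t_\eta(\ell\Lambda_0)].\tag{5}$$

Next, for every $e$-closed set $Z$,
$$\mathcal F_i(K\otimes Z)=K\otimes\mathcal F_iZ.\tag{6}$$
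The inclusion $\subset$ is clear. Conversely, let $c\in\mathcal F_iZ$. The top of the $i$-string through $b\otimes c$ has the form $b'\otimes e_i^{\max}c$, and this lies in $K\otimes Z$.

We now induct on $N$, the case $N=0$ being trivial. Write $B=K\otimes B'$, $\nu=\nu'+\eta$ and $t_{\nu'}=v'\pi$. Write $\pi t_\eta=v''\tau$, so that $v=v'v''$. The lengths of $v'$ and $v''$ add, because length is additive on antidominant translations.

By induction, $B'\otimes u=B_{v'}(\ell\Lambda_{\pi(0)})$. For a reduced word $v'=s_{i_1}\cdots s_{i_a}$, equations (6) and (5) give
$$B\otimes u=\mathcal F_{i_1}\cdots\mathcal F_{i_a}\big(K\otimes u_{\ell\Lambda_{\pi(0)}}\big)=\mathcal F_{i_1}\cdots\mathcal F_{i_a}B_{v''}(\ell\Lambda_{\tau(0)})=B_v(\ell\Lambda_{\tau(0)}).$$
This proves part 1.

### 4.2. The degree

**Lemma 3.** *Let $b$ lie in any tensor product of KR crystals, with $e_0b\ne0$. Then $D(e_0b)-D(b)+1$ is a sum, possibly empty, of terms $D(e_0c)-D(c)+1$. Here each $c$ lies in one of the factors and satisfies $\varepsilon_0(c)=\varepsilon_0(b)$.*

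*Proof.* Write $\Delta g=g(e_0b)-g(b)$. Fix $j$, and move the $j$-th factor to the right by setting $b^{(i)}=\sigma_i\cdots\sigma_{j-1}b$ for $1\le i\le j$. Let $\chi_i=1$ if $e_0$ acts on the $i$-th factor of $b^{(i)}$, and $\chi_i=0$ otherwise.

Each $\sigma_i$ commutes with $e_0$. In particular, $e_0$ acts within positions $i+1,i$ of $b^{(i+1)}$ if and only if it does so in $b^{(i)}$. It acts on the left one of these positions in both exactly when $(\chi_{i+1},\chi_i)=(1,0)$. It acts on the right one in both exactly when $(\chi_{i+1},\chi_i)=(0,1)$. The definition of $H$ therefore says that
$$\Delta H_{j,i}=\chi_i-\chi_{i+1}.$$
Summing over $i$ gives
$$\Delta\Big(D_j+\sum_{i<j}H_{j,i}\Big)=-\chi_j+(\Delta D_j+\chi_1).$$

If $\chi_1=0$, the last bracket vanishes. If $\chi_1=1$, it equals $D(e_0c)-D(c)+1$, where $c$ is the rightmost factor of $b^{(1)}$. In that case the tensor product rule gives $\varepsilon_0(c)=\varepsilon_0(b^{(1)})=\varepsilon_0(b)$.

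Now sum over $j$. The terms $-\chi_j$ contribute $-1$ in total, because $e_0$ acts on exactly one factor of $b$. ∎

Let $b\in B$ with $e_0(b\otimes u)\ne0$. Then $\varepsilon_0(b)>\ell$, so Lemma 3 and (4) give $D(e_0b)=D(b)-1$. Classical arrows change neither $D$ nor $\deg$. Hence $\deg-D$ is unchanged by all raising operators on $B\otimes u$. Every element can be raised to $u_B\otimes u$, which has degree $0$. This proves part 2 and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

A directed path from $u_B\otimes u$ to $b\otimes u$ stays in the $e$-closed set $B\otimes u$, so it gives a path in $B$. Theorem A then yields $E^{\rm int}(b)\le D(b)-D(u_B)$.

For the reverse inequality it suffices that $D(e_0b)\ge D(b)-1$ for every $0$-arrow. By Lemma 3 we may assume that there is one factor. The irreducible cases are trivial, so we must show that
$$|\lambda(e_0b)|\ge|\lambda(b)|-hm.\tag{7}$$

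We replace the analysis of nested $\pm$-diagrams by a monotonicity property of classical crystals. Let $b$ lie in a crystal $B(\lambda)$ of type $B_n$, $C_n$ or $D_n$. Let $\kappa(b)=(\kappa_1,\dots,\kappa_{n-1})$ be the highest weight of its $\{2,\dots,n\}$-component, in the coordinates $\epsilon_2,\dots,\epsilon_n$.

**Lemma 4.** *The operator $e_1$ lowers each sum $\kappa_1+\dots+\kappa_j$ by at most $1$.*

*Proof.* Let $L=\{2,\dots,n\}$, and let $d(b)$ be the highest weight of the $L$-component of $b$ minus $\operatorname{wt}b$. Write $\gamma\ge\beta$ if $\gamma-\beta\in\sum_{i\in L}\mathbb Z_{\ge0}\alpha_i$.

Let $V$ be the module with crystal $B(\lambda)$ and canonical basis $\{G(b)\}$. Let $U_L^-$ be the algebra generated by $F_2,\dots,F_n$, and put
$$V^\beta=\sum_{\gamma\ge\beta}(U_L^-)_{-\gamma}V.$$
In weight $\mu$, this space agrees with the sum of the $L$-isotypic components of highest weight $\ge\mu+\beta$. By [Lu, §§27.1–27.2], it is therefore spanned by the $G(b)$ with $d(b)\ge\beta$.

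The generator $E_1$ commutes with $U_L^-$, so it preserves $V^\beta$. Also, $G(e_1b)$ occurs in $E_1G(b)$ with the nonzero coefficient $[\varphi_1(b)+1]$ (see [K2]). Hence $d(e_1b)\ge d(b)$.

Finally, for $j\ge1$ the functional $\mu\mapsto\mu_2+\dots+\mu_{j+1}$ is nonnegative on $\alpha_2,\dots,\alpha_n$ and equals $-1$ on $\alpha_1$. The lemma follows. ∎

We now read off (7) from the constructions of $B^{r,s}$ in [S] and [FOS1, §4], which are summarized in [O, §2.3].

**(a) Types $D_n^{(1)}$, $A_{2n-1}^{(2)}$, and $B_n^{(1)}$ with $r<n$.** Here $e_0=\varsigma e_1\varsigma$, where $\varsigma$ is an involution that preserves $\kappa$. Regard $\kappa=\kappa(b)$ as having $s$ columns, some possibly empty. By the definition of $\varsigma$, the shapes $\lambda(b)$ and $\lambda(\varsigma b)$ arise from $\kappa$ as follows.

- Columns of height $r$ receive no box.
- Columns of height $\not\equiv r\pmod 2$ receive one box in each shape.
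- Of the columns of any other given height, some number receive two boxes in $\lambda(b)$, and the complementary number receive two in $\lambda(\varsigma b)$. The rest receive none.

Hence
$$|\lambda(b)|+|\lambda(\varsigma b)|=2|\kappa|+2(s-\kappa_r)=2s+2(\kappa_1+\dots+\kappa_{r-1}),$$
where $\kappa_n=0$. Apply this identity to $\varsigma b$ and to $e_1\varsigma b$, which have the same classical shape. Lemma 4 gives $|\lambda(e_0b)|\ge|\lambda(b)|-2$.

**(b) Type $C_n^{(1)}$.** The crystal is the set of $\varsigma$-fixed points in $B^{r,s}$ of type $A_{2n+1}^{(2)}$. Its operators are $e_0=\hat e_0\hat e_1$ and $e_i=\hat e_{i+1}$ for $i>0$, where hats denote the ambient operators. Thus $\lambda(b)$ is the ambient $\kappa(b)$. By Lemma 4, each of $\hat e_1$ and $\hat e_0=\varsigma\hat e_1\varsigma$ lowers $|\kappa|$ by at most $1$. This gives (7). The same argument covers the fixed-point crystal with $r=n$, which is not a KR crystal but is used for type $A_{2n}^{(2)}$.

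**(c) The remaining cases.** Each has a similarity embedding $S$ with $\lambda(Sb)=2\lambda(b)$. For $B_n^{(1)}$ with $r=n$, the target is a crystal from (a), and $Se_0=e_0^2S$. For $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$, the target is a crystal from (b), and $Se_0=e_0S$. So $e_0$ lowers $2|\lambda|$ by at most $4$ in the first case and by at most $2$ in the second.

This proves (7), and with it Theorem B. ∎

**Remark (mixed levels and nonperfect factors).** Statement (4) extends to every $B^{r,s}$ with $s\le\ell c_r$. Use Okado's embedding $B^{r,s}\to B^{r,c_rs}$ [O, §4], which multiplies $\varepsilon_0$ and shapes by $c_r$ and turns $e_0$ into $e_0^{c_r}$. If $\varepsilon_0(c)>\ell$, the image of $c$ has $\varepsilon_0\ge s+c_r$. So (4) at level $s$ applies to each of the $c_r$ steps. Together with Lemma 3 and (7), this gives [ST, Lemma 7.3] in full generality, from which the results of [ST, §8] are derived.
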